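# The sharp Hölder threshold for the rate 1/N in the central limit theorem for β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that linear statistics of a one-cut β-ensemble converge to their Gaussian limit at rate $1/N$, in every Wasserstein distance and in total variation, for all test functions of class $C^s$ with $s>\max(3/2,\,2-2/\beta)$. This threshold is sharp for every $\beta>0$. The rate $1/N$ was previously known for $C^{14}$ functions. We also obtain rates for all $s>\max(1/2,\,1-2/\beta)$, with the optimal exponent when $\beta>4$.

## 1. Introduction

Fix $\beta>0$. Let $\lambda_1\le\dots\le\lambda_N$ have the law $\mathbb P$ with density proportional to
$$\mathcal W(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-\beta N\sum_jV(\lambda_j)}.$$
Let $\mu_{sc}$ and $\mu_{as}$ be the semicircle and arcsine laws on $[-1,1]$. Put
$$f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad Uf(x)=\int f[x,y]\,\mu_{as}(dy).$$

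**Standing assumptions.**

- $V\in C^6(\mathbb R)$, $\inf V''>-\infty$, and $\liminf_{|x|\to\infty}V(x)/\log|x|>1$.
- The equilibrium measure is $\mu=S\mu_{sc}$, with $S>0$ on $[-1,1]$.
- The function $V(x)-\int\log|x-y|\,\mu(dy)$ attains its minimum $\ell_V$ only on $[-1,1]$.

This is the usual regular one-cut setting. The last condition is part of the regularity required by the rigidity theorem of [BEY], on which [LLW] and [AHMP] also rely. One has $S=\frac12U(V')$, which extends $S$ to a $C^4$ function on $\mathbb R$ [LLW, §1.1].

Let $f_k$ be the coefficients of $f|_{[-1,1]}$ in the Chebyshev polynomials $T_k$, and let $c_\beta=\frac1\beta-\frac12$. Define
$$\mathfrak m(f)=c_\beta\Big(\frac{f(1)+f(-1)}2-\mu_{as}(f)-\frac12\int\frac{S'}S\,Uf\,d\mu_{sc}\Big),\qquad \sigma^2(f)=\frac1{2\beta}\sum_{k\ge1}kf_k^2,$$
$$\nu=\sum_j\delta_{\lambda_j}-N\mu,\qquad X_N(f)=\nu(f)-\mathfrak m(f).$$
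The main theorem of [LLW] is printed with the opposite sign of $c_\beta$. Our sign is derived in §2.2.

For $s=k+b$ with $k$ an integer and $0<b\le1$, let $C^s$ be the Banach space of bounded functions on $\mathbb R$ with $k$ bounded derivatives, the last of which is $b$-Hölder.

### Previous results

The limit $X_N(f)\to\mathcal N(0,\sigma^2(f))$ goes back to Johansson [J].

Lambert, Ledoux and Webb [LLW] proved the rate $N^{-\min(\frac{2\kappa-9}{2\kappa+11},\frac23)+\varepsilon}$ in $\mathrm W_2$, for $V\in C^{\kappa+3}$, $f\in C_c^{\kappa+4}$ and $\kappa\ge5$. They also showed that a rate better than $1/N$ is impossible, even for the GUE and $f(x)=x^2$.

The best general rates I know are due to Angst, Herry, Malicet and Poly [AHMP, Theorems 1.1–1.3]. For $V\in C^7$ they obtain:

- $1/N$ in $\mathrm W_p$ and total variation, for $f\in C^{14}$;
- $N^{-1+\varepsilon}$ in the same distances, for $f\in C^6$;
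- $N^{-(s-1)/(s+5)+\varepsilon}$ in total variation, for $f\in C^s$ with $1<s<2$.

A recent preprint [Z] states a limit theorem without a rate for the Gaussian potential and bulk-supported $H^{1/2+\varepsilon}$ functions, centred at the exact mean. We do not use it, and we comment on it at the end of §7.

### New results

Put
$$\gamma=\min\Big(\frac12,\frac2\beta\Big),\qquad \theta=s-1+\gamma .$$

**Theorem 1.** Let $s>1-\gamma$, and let $f\in C^s$ be non-constant on $[-1,1]$. Let $1\le p<\infty$ and $\varepsilon>0$. Set
$$r_N=N^{-1}\ \text{ if } s>2-\gamma,\qquad r_N=N^{-\theta+\varepsilon}\ \text{ if } s\le2-\gamma .$$
Then
$$\mathrm W_p\big(X_N(f),\mathcal N(0,\sigma^2(f))\big)\le Cr_N .$$
If $s>1$, the same bound holds in total variation. The constant depends on $f$ only through $\|f\|_{C^s}$ and $\sigma(f)$.

**Theorem 2.**

(a) Let $\beta>4$, let $V$ satisfy the standing assumptions, and let $0<s<2$ and $\varepsilon>0$. There is $f\in C^s$, supported in $(-1,1)$, with $\limsup_N N^{\theta+\varepsilon}|\mathbb EX_N(f)|=\infty$.

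(b) Let $\beta>0$, $V(x)=x^2$ and $0<s<3/2$. There is $f\in C^s$, equal to $x$ on $[-1,1]$, with $\mathbb EX_N(f)\ge cN^{-2s/3}$ for large $N$.

The $\mathrm W_1$ distance to a centred Gaussian is at least $|\mathbb EX_N(f)|$. Hence the threshold $2-\gamma=\max(3/2,\,2-2/\beta)$ cannot be lowered for any $\beta$. For $\beta>4$ the exponent $\theta$ is optimal, and convergence in $\mathrm W_1$ can fail when $s<1-2/\beta$.

We do not decide whether the rate $1/N$ holds at $s=2-\gamma$. For $\beta\le4$ and $s<3/2$, we do not claim that the exponent $\theta$ is optimal.

### Method

The normal approximation step follows [LLW, AHMP]. Dyadic decompositions of rough test functions were used for Wigner matrices in [SW]. There are three new ingredients.

1. A bound for bounded linear statistics of the circular ensemble, valid at all frequencies (§3).
2. A principle that transfers very likely events from the circular ensemble to $\mathbb P$ (§4). It uses a change of variables, an idea exploited between ensembles on the line in [Sh, BFG].
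3. A comparison between different values of $N$, which removes all losses of $N^\varepsilon$ (Lemma 4).

The exponent $2/\beta$ reflects oscillations at the scale of the particle spacing. For the Gaussian ensemble with even $\beta$, these were computed in [DF].

## 2. Preliminaries

Write $e(t)=e^{2\pi it}$ and $\hat t=\min(t,1-t)$.

For deterministic $Y$, we write $X\prec Y$ if for each $\varepsilon>0$ there is $c>0$ such that $|X|\le N^\varepsilon Y$ with probability at least $1-e^{-N^c}$ for large $N$. This is understood uniformly in the test functions considered. If $|X|/Y$ is bounded by a power of $N$, it implies $\|X\|_p\lesssim N^\varepsilon Y$ for all $p$ and $\varepsilon$.

### 2.1 Rigidity

Let $\rho$ be the density of $\mu$, $F$ its distribution function, and $q:[0,1]\to[-1,1]$ the inverse of $F$. From $q'=1/\rho(q)$ we get
$$1-q^2\asymp\hat t^{2/3},\qquad q'\asymp\hat t^{-1/3},\qquad |q^{(j)}|\lesssim\hat t^{2/3-j}\quad(1\le j\le4).\tag{2.1}$$

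For $t_1\le\dots\le t_N$ in $[0,1]$, put
$$\omega=\sum_j\delta_{t_j}-N\,dt,\qquad D=\sup_{I\text{ interval}}|\omega(I)|\ge1 .$$
Under $\mathbb P$ we always take $t_j=F(\lambda_j)$.

The rigidity theorem [BEY, Theorem 2.4] states that $\lambda_j-q(j/N)\prec N^{-2/3}\min(j,N+1-j)^{-1/3}$. Consequently
$$\max_j|Nt_j-j|\prec1,\qquad D\prec1,\qquad(\max_j|\lambda_j|-1)_+\prec N^{-2/3}.\tag{2.2}$$
By integration by parts, $|\nu(h)|$ and $|\omega(h)|$ are at most $D$ times the total variation of $h$.

For $\psi\in C^3$ supported in $[-2,2]$, define
$$R(\psi)=\tfrac12\iint\psi[x,y]\,\nu(dx)\nu(dy)+c_\beta\,\nu(\psi').$$
If $\|\psi\|_{C^3}\lesssim N^A$ for a fixed $A$, then
$$R(\psi)\prec1+\|\psi''\|_{L^1}.\tag{2.3}$$
Indeed, when all particles lie in $[-2,2]$, the double integral is at most $D^2\iint_{[-2,2]^2}|\partial_x\partial_y\psi[x,y]|$. The integrand is bounded both by $\|\psi'''\|_\infty$ and by $2|x-y|^{-2}\int_{[x,y]}|\psi''|$. Split the integral at $|x-y|=N^{-A}$.

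### 2.2 Integration by parts

Let $\Xi\psi=V'\psi-\int\psi[\cdot,y]\,\mu(dy)$. The equilibrium relation gives $\mu(V'\psi)=\frac12\iint\psi[x,y]\,d\mu\,d\mu$. Integrate by parts along the vector field $\sum_j\psi(\lambda_j)\partial_j$. For every bounded Lipschitz function $\Phi$ of the ordered particles, we obtain
$$\mathbb E[Z(\psi)\Phi]=\frac1{\beta N}\mathbb E\sum_j\psi(\lambda_j)\partial_j\Phi,\qquad Z(\psi)=\nu(\Xi\psi)-c_\beta\mu(\psi')-\frac{R(\psi)}N.\tag{2.4}$$

We recall how to invert $\Xi$. Let $\Xi_0$ be the operator $\Xi$ for $V=x^2$. The classical Chebyshev identities [LLW, Appendix A] give $UT_k=T_k'/k$ and $\Xi_0(UT_k)=2T_k$ for $k\ge1$. By polynomial approximation,
$$\Xi_0(Uf/2)=f-\mu_{as}(f)$$
on all of $\mathbb R$, for twice continuously differentiable $f$.

Taking $f=V'$ shows that $\Xi_0S-V'$ is constant. The constant is zero, by the equilibrium relation on $(-1,1)$. The product rule for divided differences now gives $\Xi\psi=\Xi_0(S\psi)$.

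Fix a smooth $\zeta\ge0$, equal to $1$ near $[-1,1]$ and supported in $\{S>0\}\cap[-2,2]$. For $f\in C^5$ put
$$\psi_f=\frac{\zeta\,Uf}{2S}.$$
Then $\|\psi_f\|_{C^4}\lesssim\|f\|_{C^5}$, and $\Xi\psi_f=f-\mu_{as}(f)$ on $\{\zeta=1\}$. Moreover,
$$c_\beta\mu(\psi_f')=\mathfrak m(f),\qquad\frac1\beta\mu(\psi_fh')=\frac1{2\beta}\sum_kkf_kh_k\quad(h\in C^1).\tag{2.5}$$
For the first identity, integrate by parts and use $\int x\,UT_k\,d\mu_{as}=(1+(-1)^k)/2$ for $k\ge1$. The second holds because the $UT_k$ are orthonormal in $L^2(\mu_{sc})$. This orthonormality also gives $|\mathfrak m(f)|\lesssim\|f\|_\infty$.

When all particles lie in $\{\zeta=1\}$, we therefore have
$$X_N(f)-Z(\psi_f)=R(\psi_f)/N.\tag{2.6}$$
The complementary event has probability at most $e^{-N^c}$, and on it the two sides differ by $O(N\|f\|_{C^5})$. This is negligible in every use below.

### 2.3 Two lemmas

The first lemma is a version of the normal approximation bounds in [LLW, AHMP].

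**Lemma 3.** Let $p\ge2$, $\sigma>0$ and $X,Z,T\in L^p$. Suppose that $\mathbb E[Z\varphi(X)]=\mathbb E[T\varphi'(X)]$ for all bounded $\varphi$ with bounded continuous derivative. Then
$$\mathrm W_p(X,\mathcal N(0,\sigma^2))+\sigma\, d_{TV}(X,\mathcal N(0,\sigma^2))\lesssim_p\|X-Z\|_p+\sigma^{-1}\|T-\sigma^2\|_p .$$

*Proof.* Rescale so that $\sigma=1$. We have
$$\mathbb E[\varphi'(X)-X\varphi(X)]=\mathbb E[(1-T)\varphi'(X)+(Z-X)\varphi(X)],$$
so Stein's lemma gives the total variation bound.

Let $\xi$ be an independent standard Gaussian, and put $X_u=X\cos u+\xi\sin u$. The hypothesis and Gaussian integration by parts give, for $\varphi\in C_c^\infty$,
$$\frac d{du}\mathbb E\varphi(X_u)=\mathbb E\Big[\varphi'(X_u)\big((Z-X)\sin u+(1-T)\xi\cos u\big)\Big].$$
Thus the laws of $X_u$ solve a continuity equation whose velocity has $L^p$ norm at most $\|Z-X\|_p+\|\xi\|_p\|1-T\|_p$. This norm bounds the speed of the curve in $\mathrm W_p$ [AGS, Theorem 8.3.1]. Integrate over $[0,\pi/2]$. ∎

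**Lemma 4.** Let $p$ be even, let $\psi\in C^4$ be supported in $[-2,2]$, and let $Y$ be either $\nu(\psi)$ or $R(\psi)$. For $N\ge N'\ge1$, the expectations for the ensembles of sizes $N$ and $N'$ satisfy
$$|\mathbb E_NY^p-\mathbb E_{N'}Y^p|\lesssim_p(N')^{-1/200}\|\psi\|_{C^4}^p .$$

*Proof.* Let $\|f\|_{C^5}\le1$ and $X=X_N(f)$. Take $\Phi=X^{k-1}$ in (2.4), and use (2.2), (2.3), (2.5) and (2.6). This gives
$$\mathbb EX^k=(k-1)\sigma^2(f)\,\mathbb EX^{k-2}+O_k(N^{-1/2}).$$
So each moment of $\nu(f)$ is within $O(N^{-1/2})$ of the corresponding moment of $\mathcal N(\mathfrak m(f),\sigma^2(f))$.

Put $\nu_\xi=\nu(e^{i\xi x})$ and $\langle\xi\rangle=1+|\xi|$. By polarization,
$$\Big|(\mathbb E_N-\mathbb E_{N'})\prod_{i\le k}\nu_{\xi_i}\Big|\lesssim_k(N')^{-1/2}\prod_i\langle\xi_i\rangle^5.\tag{2.7}$$

We also have $\|\nu_\xi\|_k\lesssim_k\langle\xi\rangle^{1.05}$ for even $k$, uniformly in $N$. If $\langle\xi\rangle^{5k}\le\sqrt N$, this follows from the moment estimate and $|\mathfrak m(f)|+\sigma(f)\lesssim\|f\|_{C^1}$. Otherwise it follows from $\nu_\xi\prec\langle\xi\rangle$.

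Interpolating between these two bounds, the left side of (2.7) is $O\big((N')^{-1/200}\prod_i\langle\xi_i\rangle^{1.1}\big)$.

Now write $\psi(x)=\int\hat\psi(\xi)e^{i\xi x}d\xi$. Then
$$\iint\psi[x,y]\,d\nu\,d\nu=\int i\xi\,\hat\psi(\xi)\int_0^1\nu_{v\xi}\,\nu_{(1-v)\xi}\,dv\,d\xi ,$$
and the linear terms have similar formulas. Expand $Y^p$, and use $\int|\hat\psi|\langle\xi\rangle^{3.2}d\xi\lesssim\|\psi\|_{H^4}\lesssim\|\psi\|_{C^4}$. ∎

## 3. The circular ensemble

Let $\mathbb P^\circ$ be the law of $N$ points on $\mathbb R/\mathbb Z$ with density proportional to $\prod_{i<j}|\sin\pi(t_i-t_j)|^\beta$. In this section $\prec$ refers to $\mathbb P^\circ$, and $|t-x|$ is distance on the circle. Put
$$\alpha=2/\beta,\qquad p_k=\sum_je(kt_j),\qquad\Omega=\sum_j(t_j-\tfrac12)\quad(t_j\in[0,1)).$$

### 3.1 Classical facts

**Discrepancy.** The Morris integral [F, Chapter 4] gives, for real $y$ and $N\ge2$,
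$$\mathbb E^\circ e^{2\pi y\Omega}=\prod_{k=0}^{N-1}\frac{\Gamma(1+\beta k/2)^2}{|\Gamma(1+\beta k/2+iy)|^2}\le e^{Cy^2\log N}.$$
The inequality follows from the product formula for $\Gamma$. Rotating the configuration by $-x$ changes $\Omega$ by $\omega([0,x))$. Applying the bound at the $N$ points $x\in\mathbb Z/N$ yields
$$\mathbb E^\circ\exp(cD^2/\log N)\le CN.\tag{3.1}$$
In particular $D\prec1$, and $\|D\|_r\lesssim\sqrt r\log N$ uniformly in $r\ge1$.

If $P\ge0$ is a trigonometric polynomial of degree at most $d$, Bernstein's inequality in $L^1$ gives
$$\sum_jP(t_j)\le(N+2\pi dD)\int P.\tag{3.2}$$

**Jack polynomials.** We use two facts about the Jack polynomials $P_\Lambda$ with parameter $\alpha$, evaluated at $e(t_1),\dots,e(t_N)$. See [Mac, §VI.10] and [F, Chapters 11–12].

**(J1)** They are orthogonal in $L^2(\mathbb P^\circ)$. They are also orthogonal for the scalar product $\langle\cdot,\cdot\rangle$ in which the $p_k$, $k\ge1$, are independent centred complex Gaussians with $\mathbb E|p_k|^2=\alpha k$. For a partition $\Lambda$ with at most $N$ parts,
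$$\mathbb E^\circ|P_\Lambda|^2=\langle P_\Lambda,P_\Lambda\rangle\prod_{(i,j)\in\Lambda}\Big(1+\frac{1-\alpha}{N+j\alpha-i}\Big).$$

**(J2)** Multiplication by integer powers of $e(\sum t_j)$ extends the family to all integer sequences $\Lambda_1\ge\dots\ge\Lambda_N$. The result is an orthogonal basis of the symmetric trigonometric polynomials. The element $P_\Lambda$ is homogeneous of degree $|\Lambda|=\sum\Lambda_i$. This basis diagonalizes the form $\mathbb E^\circ|\nabla\Psi|^2$, with the Sutherland eigenvalues
$$4\pi^2\Big(\sum_i\Lambda_i^2+\frac\beta2\sum_{i<j}(\Lambda_i-\Lambda_j)\Big).$$

### 3.2 Low frequencies

Define
$$\mathcal K_g(t,v)=\pi\cot(\pi(t-v))\,(g(t)-g(v)),\qquad Q(g)=\iint\mathcal K_g\,d\omega\,d\omega .$$
For $g(t)=e(kt)$ with $k\ge1$,
$$\mathcal K_g(t,v)=\pi i\Big(e(kt)+e(kv)+2\sum_{0<a<k}e(at+(k-a)v)\Big),\qquad Q(g)=2\pi i\sum_{0<a<k}p_ap_{k-a}.\tag{3.3}$$

**Lemma 5.** Fix $\delta>0$. For real trigonometric polynomials $g$ of degree at most $N^{1-\delta}$,
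$$\omega(g)\prec\Big(\sum|k||\hat g_k|^2\Big)^{1/2},\qquad Q(g)\prec\Big(\sum|k|^3|\hat g_k|^2\Big)^{1/2}.$$

*Proof.* We use the moment comparison of Jiang and Matsumoto [JM]. For $|\Lambda|\le N/2$, the product in (J1) is at most $(1+2/N)^{N/2}<3$. Hence $\mathbb E^\circ|\Psi|^2\le3\langle\Psi,\Psi\rangle$ for every symmetric polynomial $\Psi$ of degree at most $N/2$.

By (3.3), each of $\omega(g)$ and $Q(g)$ equals $2\operatorname{Re}\Phi$, with $\Phi$ linear or quadratic in the $p_k$. The Gaussian $L^2$ norm of $\Phi$ is at most a constant times the stated bound. Apply the comparison to $\Phi^r$, with $r=\lfloor N^\delta/2\rfloor$. Gaussian hypercontractivity gives $\|\Phi\|_{2r}\le Cr\langle\Phi,\Phi\rangle^{1/2}$. We may decrease $\delta$ at will, so Markov's inequality finishes the proof. ∎

### 3.3 All frequencies

**Proposition 6.** Fix $A$. Let $g$ be real, with $|g|\le1$ and $\|g''\|_\infty\le N^A$. Suppose it is supported in an arc of length $n/N$, where $1\le n\le N$. Then $\omega(g)\prec n^{1-\gamma}$.

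*Proof.* Fix a small $\delta>0$. Put $\eta=N^{-\delta}$, and choose an odd integer $r\in[\frac1{4\eta},\frac1{2\eta}]$. Let $\vartheta$ be smooth and increasing, equal to $0$ on $(-\infty,1-2\eta]$ and to $1$ on $[1-\eta,\infty)$, with $|\vartheta^{(l)}|\lesssim_l\eta^{-l}$.

The *high part* of $g$ has Fourier coefficients $\vartheta(|k|/N)\hat g_k$. Split the rest into a *low part*, with $|k|\le\eta N$, and a *middle part*, with $\eta N<|k|\le(1-\eta)N$.

Since $\|g\|_{L^2}^2\le n/N$, Lemma 5 shows that the low part contributes $\prec\sqrt n$. We show that the other two parts contribute at most $N^{C\delta}n^{1-\gamma}$ in $L^{2r}(\mathbb P^\circ)$ for large $N$, with $C$ independent of $\delta$. Markov's inequality then gives the proposition.

**Step 1: the middle part.** Write $\Psi^+$ for $\Psi$ composed with the rotation of all points by $1/N$. We have
$$\sum_{i<j}(\Lambda_i-\Lambda_j)=\sum_{i<N}i(N-i)(\Lambda_i-\Lambda_{i+1})\ge\frac N2\operatorname{dist}(|\Lambda|,N\mathbb Z),$$
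because $|\Lambda|\equiv\sum_{i<N}i(\Lambda_i-\Lambda_{i+1})\pmod N$. Also $P_\Lambda^+=e(|\Lambda|/N)P_\Lambda$. Therefore (J2) gives
$$\mathbb E^\circ|\Psi-\Psi^+|^2\le CN^{-2}\,\mathbb E^\circ|\nabla\Psi|^2.\tag{3.4}$$
This holds for all symmetric trigonometric polynomials, including those with values in a Hilbert space.

Let $h$ be the middle part. Put $Y_j=\omega(h(\cdot+j/N))$, and regard $\mathbf Y=(Y_j)_{j\in\mathbb Z}$ as a vector with norm $|\mathbf Y|^2=\sum_jY_j^2/(1+j^2)$.

Choose a smooth periodic function $B(\xi)=\sum_lb_le(l\xi)$ that equals $(1-e(\xi))^{-1}$ when $\operatorname{dist}(\xi,\mathbb Z)\ge\eta$, and has $\|B\|_{C^3}\lesssim\eta^{-4}$. Then
$$Y_j=\sum_lb_l\,(Y_{j+l}-Y_{j+l+1}).$$
A shift by $l$ has norm $O(1+|l|)$ in our weighted space. Hence, pointwise,
$$|\mathbf Y|\le C\eta^{-4}|\mathbf Y-\mathbf Y^+|.$$

Apply (3.4) to $\Psi=|\mathbf Y|^{r-1}\mathbf Y$. In any Hilbert space,
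$$\big||a|^{r-1}a-|b|^{r-1}b\big|\ge\tfrac12|a|^{r-1}|a-b|,$$
as one sees by taking the scalar product with $a-b$. We obtain
$$\mathbb E^\circ|\mathbf Y|^{2r}\le C\eta^{-8}r^2N^{-2}\,\mathbb E^\circ\big[|\mathbf Y|^{2r-2}|\nabla\mathbf Y|^2\big].$$
The inequalities of Hölder and Minkowski, together with rotation invariance, give
$$\|Y_0\|_{2r}\le C\eta^{-4}rN^{-1}\|\nabla Y_0\|_{2r}.$$
By (3.2), $|\nabla Y_0|^2=\sum_jh'(t_j)^2\lesssim N^2nD$. So $\|Y_0\|_{2r}\le N^{C\delta}\sqrt n$.

**Step 2: localizing the high part.** For $K=N,2N,4N,\dots$, put
$$\Theta_K(t)=\sum_{k>0}\big(\vartheta(k/K)-\vartheta(k/2K)\big)e(kt).$$
The high part is $2\operatorname{Re}\sum_Kg*\Theta_K$. Since $|\hat g_k|\le N^A/k^2$, the terms with $K>N^{A+2}$ contribute $O(1)$ to $\omega(g)$. There remain $O(\log N)$ values of $K$, and we fix one of them.

Divide the circle into $N$ equal arcs. For the arc $I$ with centre $x$, let
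$$g_x=(g1_I)*\Theta_K,\qquad Y_x=\sum_jg_x(t_j).$$
Then $\omega(g*\Theta_K)=\sum_xY_x$, with at most $n+2$ nonzero terms. For $|y|\lesssim(\log N)/K$ and any fixed $l$, summation by parts in $\Theta_K$ gives
$$|g_x(t+iy)|\lesssim_l\eta^{-1}(1+\eta N|t-x|)^{-l}\max_{(1-2\eta)K\le k\le2K}e^{-2\pi ky}.\tag{3.5}$$

Fix centres $x_1,\dots,x_{2r}$, and let $d_a=\min_{b\ne a}|x_a-x_b|$. We claim that
$$\Big|\mathbb E^\circ\prod_{a\le r}Y_{x_a}\prod_{a>r}\overline{Y_{x_a}}\Big|\le\prod_{a=1}^{2r}\frac{N^{C\delta}}{(1+Nd_a)^{\gamma}}.\tag{3.6}$$

**Step 3: proof of (3.6).** We use a complex translation, in the manner of McBryan and Spencer [MS]. Let $\varsigma_a=1$ for $a\le r$, and $\varsigma_a=-1$ otherwise. Let $I_a$ be the set of integers in $[1/(\eta d_a),\eta^3N]$, which may be empty. Put
$$H_a=\sum_{k\in I_a}\frac1k,\qquad u(t)=\frac2{\pi\beta K}\sum_a\varsigma_a\sum_{k\in I_a}\frac{\cos2\pi k(t-x_a)}k .$$
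Note that $e^{-H_a}\lesssim\eta^{-4}(1+Nd_a)^{-1}$.

By Abel summation, the inner sum over any subinterval of $I_a$ is $O(\eta d_a/|t-x_a|)$. For each $t$, at most one index $a$ has $|t-x_a|<d_a/2$. Moreover $r\eta\le1$ and $K\|u'\|_\infty\lesssim\eta^2N$. These facts give $K\|u\|_\infty\lesssim\log N$, and
$$2\pi Ku(t)=\frac4\beta\varsigma_aH_a+O(1)\quad\text{for }|t-x_a|\le\frac1{\eta^2N},\tag{3.7}$$
$$\mathcal E:=\sum_k|k||\hat u_k|^2=\frac2{\pi^2\beta^2K^2}\Big(\sum_aH_a+O(r)\Big).\tag{3.8}$$

Write the expectation in (3.6) as an integral over $\{t_1<\dots<t_N<t_1+1\}$, modulo simultaneous integer translations. The function $\prod_{i<j}(\sin\pi(z_j-z_i))^\beta$ is holomorphic when the real parts lie in this domain, because each sine then has positive real part. The other factors are trigonometric polynomials.

Deform the contour through $z_j=t_j+ivu(t_j)$, $0\le v\le1$. On each boundary face, two points coincide modulo $1$ throughout the deformation, so the integrand vanishes there. By Stokes' theorem the integral is unchanged.

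*The density after deformation.* Let $J(t,v)=(u(t)-u(v))^2/\sin^2\pi(t-v)$. This is a nonnegative trigonometric polynomial of degree at most $2\eta^3N$ in each variable, and $\iint J=4\mathcal E$.

We have $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$. So the deformation multiplies the modulus of the density, including the Jacobian, by at most
$$\exp\Big(\frac{\beta\pi^2}4(1+\eta)\sum_{i,j}J(t_i,t_j)+\frac12\sum_ju'(t_j)^2\Big).$$
Apply (3.2) in each variable, and use $\int u'^2\lesssim\eta^3N\mathcal E$. The exponent is at most $\beta\pi^2N^2(1+C\eta)(1+C\eta^3D)^2\mathcal E$.

Now $(1+C\eta^3D)^2\le1+\eta+C'\eta^5D^2$ and $\sum_aH_a\lesssim r\log N$. By (3.8), the exponent is therefore at most
$$\frac2\beta\sum_aH_a+Cr+C\eta^4D^2\log N.\tag{3.9}$$

*The observables after deformation.* At most $C\eta^{-2}D$ points lie within distance $1/(\eta^2N)$ of $x_a$. For these points use (3.5) and (3.7). The other points contribute at most $N^C\eta^{l-1}$ in total, which is smaller than any prescribed power of $N$ if $l$ is large. Thus the $a$-th factor has modulus at most
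$$C\eta^{-3}D\exp\big(-\tfrac4\beta(1-2\eta)H_a\big).$$
For $a>r$ we have used that $\overline{g_x}$ continues analytically as $\overline{g_x(\bar z)}$.

Multiply these bounds by the exponential of (3.9). By (3.1) and Cauchy–Schwarz,
$$\mathbb E^\circ\big[D^{2r}e^{C\eta^4D^2\log N}\big]\le N^{C\delta r}.$$
The left side of (3.6) is therefore at most $\prod_aN^{C\delta}e^{-2H_a/\beta}$. Since $2/\beta\ge\gamma$, this proves (3.6).

**Step 4: summing over the centres.** This is the nearest-neighbour counting familiar from imaginary multiplicative chaos [JSW].

Consider the matrix $\Gamma_{xy}=(1+N|x-y|)^{-\gamma}$, indexed by the at most $n+2$ relevant centres. Since $\gamma\le\frac12$, its row sums and its Hilbert–Schmidt norm are $O(n^{1-\gamma}\log N)$.

Bound $(1+Nd_a)^{-\gamma}$ by $\sum_{b\ne a}\Gamma_{x_ax_b}$ and expand the product. This gives at most $(2r)^{2r}$ terms, indexed by maps $a\mapsto b(a)$ without fixed points. In each term, sum successively over the leaves of the graph of the map, using the row sums. What remains is a union of cycles of lengths $l\ge2$, and $\operatorname{tr}\Gamma^l\le\|\Gamma\|_{HS}^l$. Hence
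$$\Big\|\sum_xY_x\Big\|_{2r}\le N^{C\delta}\,r\,n^{1-\gamma}\log N .$$
This is the required bound. ∎

## 4. From the circle to the line

For $t,v\in(0,1)$, put
$$G(t,v)=\log\frac{|q(t)-q(v)|}{|\sin\pi(t-v)|},\qquad\text{so that}\qquad\partial_tG=\frac{q'(t)}{q(t)-q(v)}-\pi\cot\pi(t-v).$$
We need the bounds
$$|\partial_t\partial_vG|\lesssim\frac1{\hat t\,\hat v},\qquad\int_0^1|\partial_t^j\partial_vG|\,dv\lesssim\hat t^{-j}\quad(j=1,2).\tag{4.1}$$

For $|t-v|\le\hat t/2$, write
$$G=\log\int_0^1q'(v+y(t-v))\,dy-\log\frac{\sin\pi(t-v)}{t-v}.$$
By (2.1), its derivatives of order $1\le j\le3$ are $O(\hat t^{-j})$.

For $|t-v|>\hat t/2$, we have $|q(t)-q(v)|\gtrsim\max(\hat t,\hat v)^{2/3}$ and $|\sin\pi(t-v)|\gtrsim\max(\hat t,\hat v)$. This gives the first bound. In this region, each term of $\partial_t^jG$ is $O(\hat t^{-j})$ and is monotone in $v$ on boundedly many pieces. This gives the second bound.

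**Proposition 7 (transfer).** Let $E_N$ be Borel sets of ordered configurations in $[0,1]^N$, with $\mathbb P^\circ(E_N)\le e^{-N^c}$. For each $\varepsilon>0$ there is $c'>0$ such that the following holds for large $N$, with $\mathbb P$-probability at least $1-e^{-N^{c'}}$. There is an ordered configuration $t'\notin E_N$ with $t'_j=F(\lambda_j)$ whenever $\min(j,N+1-j)>N^\varepsilon$. The constants depend on the sets $E_N$ only through $c$.

*Proof.* We may assume $\varepsilon<\min(c,1)/3$. Let $M=\lfloor N^\varepsilon/3\rfloor$. Call the first $3M$ and the last $3M$ particles *outer*, and the others *inner*. By (2.2), we may work on the event
$$\mathcal B=\{|Nt_j-j|\le M\text{ and }|\lambda_j|\le2\text{ for all }j\}.$$

**Moving the outer particles.** Choose $3M$ intervals in $[\frac1{2N},\frac1N]$, with lengths and mutual distances at least $1/(12MN)$. Take also their mirror images near $1$. A *modification* of a configuration keeps the inner points and places one outer point $t_j'$ in each of these intervals. Write $\lambda'_j=q(t'_j)$.

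Every modification of a configuration in $\mathcal B$ lies in
$$\mathcal B'=\{t\text{ ordered}:\ \hat t_j\ge1/(4N)\text{ and }|Nt_j-j|\le4M\text{ for all }j\}.$$

For $|x|\le2$, the function $y\mapsto\log\max(|x-y|,N^{-2})$ has supremum norm and total variation $O(\log N)$ on $[-2,2]$. On $\mathcal B$ it follows that
$$\sum_{j\text{ inner}}\log|x-\lambda_j|-NV(x)\le-N\ell_V+CM\log N\qquad(|x|\le2).$$
The reverse inequality, with $-C$ in place of $C$, holds at each new outer position. Indeed, such a position lies in $[-1,1]$ and is at distance at least $N^{-2}$ from all other particles.

There are $O(M^2)$ pairs of outer particles. Hence, for every modification,
$$\mathcal W(\lambda)\le e^{CM^2\log N}\,\mathcal W(\lambda').$$
The old outer coordinates range over a volume at most $4^{6M}$. The new ones range over a volume at least $N^{-12M}$. Integrating, we get
$$\mathbb P(\mathcal B\cap\{\text{almost every modification lies in }E_N\})\le e^{CM^2\log N}\,\mathbb P(t\in\mathcal B'\cap E_N).\tag{4.2}$$

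**Comparing the densities.** The equilibrium relation gives $\int_0^1G(t,v)\,dv=V(q(t))+\text{const}$. Also $G(t,t)=\log(q'(t)/\pi)$. So on $\mathcal B'$, the logarithm of the ratio of the densities of $(t_j)$ under $\mathbb P$ and $\mathbb P^\circ$ is
$$\text{const}+\frac\beta2\iint G\,d\omega\,d\omega+\Big(1-\frac\beta2\Big)\omega(\log q').$$

On $\mathcal B'$ we have $|\omega([0,t])|\lesssim M\min(1,N\hat t)$. Integrate by parts, using (4.1) and $|q''/q'|\lesssim1/\hat t$. The non-constant terms are then $O(M^2\log^2N)$.

Under $\mathbb P^\circ$, the expected number of points with $\hat t<1/(4N)$ is $1/2$. Together with (3.1), this gives $\mathbb P^\circ(\mathcal B')\ge1/3$. So the infimum of the density ratio on $\mathcal B'$ is at most $3$. The ratio is therefore at most $e^{CM^2\log^2N}$ everywhere on $\mathcal B'$.

The right side of (4.2) is thus at most $\exp(CN^{2\varepsilon}\log^2N-N^c)$. ∎

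**Corollary 8.** Proposition 6 also holds under $\mathbb P$. Moreover, fix $\delta>0$, and let $0<\tau\le1\le m$ with $m/\tau\le N^{1-\delta}$. Let $g$ be real, smooth, periodic and supported in an arc of length $O(\tau)$, with $\|g^{(j)}\|_\infty\lesssim_j(m/\tau)^j$ for all $j\ge0$. Then, under $\mathbb P$,
$$\omega(g)\prec\sqrt m,\qquad Q(g)\prec m^{3/2}/\tau .$$

*Proof.* The frequencies of $g$ above $N^{1-\delta/2}$ contribute less than any power of $N$. So the last two bounds hold under $\mathbb P^\circ$, by Lemma 5.

Moving $O(N^\varepsilon)$ points changes $\omega(g)$ by $O(N^\varepsilon\|g\|_\infty)$. It changes $Q(g)$ by
$$\iint\mathcal K_g\,d(\omega-\omega')\,d(\omega+\omega'),$$
where $\omega'$ is the measure of the new configuration. For each fixed $t$, the function $\mathcal K_g(t,\cdot)$ has total variation $O((m/\tau)\log N)$. So this change is $O(N^\varepsilon(D+N^\varepsilon)(m/\tau)\log N)$.

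Apply Proposition 7 to the sets on which the circular bounds fail. ∎

## 5. Atoms

Let $0<\kappa\le1\le m$. Put $\ell=\kappa/m$ and $\tau=\kappa^{3/2}$. An *atom of type $(\kappa,m)$* is a smooth real function $a$ such that:

- $a$ is supported in an interval $I\subset(-1,1)$ of length $O(\kappa)$, on which $1-x^2\asymp\kappa$;
- $\|a^{(j)}\|_\infty\lesssim_j\ell^{-j}$ for all $j\ge0$.

The implicit constants are fixed. Given $\delta\in(0,\frac12)$, call the atom *low* if $m/\tau\le N^{1-\delta}$, and *high* otherwise. Low atoms have $\ell\ge1/N$.

We have $Ua(x)=\mathrm{p.v.}\int a(y)(y-x)^{-1}\mu_{as}(dy)$. Thus $Ua$ is the Hilbert transform of a smooth function of size $\kappa^{-1/2}$ supported in $I$, and
$$|(Ua)^{(j)}(x)|\lesssim_j\min\Big(\kappa^{-1/2}\ell^{-j}\log(2m),\ \kappa^{1/2}\operatorname{dist}(x,I)^{-j-1}\Big).\tag{5.1}$$
We also have
$$\|\psi_a\|_{C^b}\lesssim\ell^{-1/2-b}\quad(0\le b\le4),\qquad\sigma(a)\lesssim\sqrt m,\qquad|\mathfrak m(a)|\lesssim1.\tag{5.2}$$
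The first bound follows from (5.1). The second follows from $\sigma^2(a)\lesssim\|a\circ\cos\|_{L^2}\|(a\circ\cos)'\|_{L^2}$.

The map $q$ has only finite smoothness, so we use the splitting
$$a\circ q=g+g_1,\qquad\|g^{(j)}\|_\infty\lesssim_j(m/\tau)^j\ \ (j\ge0),\qquad\|g_1^{(j)}\|_\infty\lesssim\tau^{-j}\ \ (j\le3).\tag{5.3}$$
Both functions are supported in an interval of length $O(\tau)$ on which $\hat t\asymp\tau$.

To construct it, rescale $t$ by $\tau$ and $x$ by $\kappa$. By (2.1), $q$ then has four bounded derivatives and $q'\asymp1$. If $m$ is bounded, take $g=0$. Otherwise, mollify $q$ at scale $1/m$, using a compactly supported kernel whose moments of orders $1,2,3$ vanish. The result $q_*$ satisfies
$$\|(q-q_*)^{(j)}\|_\infty\lesssim m^{j-4}\quad(j\le4),\qquad\|q_*^{(j)}\|_\infty\lesssim_j m^{(j-4)_+}\quad(j\ge1).$$
Take $g=a\circ q_*$. Then $g_1=(q-q_*)\int_0^1a'(q_*+y(q-q_*))\,dy$ has $j$-th derivative $O(m^{j-3})$ for $j\le3$. This proves (5.3).

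**Proposition 9.** Let $p<\infty$ and $\varepsilon>0$. Uniformly in $N$ and in the atom,
$$\|\nu(a)\|_p\lesssim\ell^{-\varepsilon}\min(m,N)^{1-\gamma}.$$
If $a$ is low, then also
$$\|R(\psi_a)\|_p\lesssim\ell^{-3/2-\varepsilon}.$$

*Proof.* We first prove the bounds with a loss of $N^\varepsilon$, and then remove the loss.

**The linear statistic.** If $\ell<N^{-1/\varepsilon}$, the trivial bound $|\nu(a)|\lesssim N$ suffices. Assume otherwise. We have $\nu(a)=\omega(a\circ q)$.

For a low atom, (5.3) and Corollary 8 give $\nu(a)\prec\sqrt m$, since $g_1$ has total variation $O(1)$. For a high atom, the transferred Proposition 6 gives
$$\nu(a)\prec(1+N\tau)^{1-\gamma}\lesssim N^\delta\min(m,N)^{1-\gamma}.$$
In this argument $\delta$ is arbitrary. So in all cases
$$\nu(a)\prec\min(m,N)^{1-\gamma}.\tag{5.4}$$

**The remainder.** Let $a$ be low. We show that
$$R(\psi_a)\prec m^{3/2}/\tau=\ell^{-3/2}.\tag{5.5}$$

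Let $\xi$ be a smooth cutoff at scale $\kappa$, equal to $1$ on a $c\kappa$-neighbourhood of $I$ and supported in a $2c\kappa$-neighbourhood, with $c$ small. By (5.1), $\|((1-\xi)\psi_a)''\|_{L^1}\lesssim1/\tau$. So (2.3) handles $(1-\xi)\psi_a$.

The function $\rho\xi\psi_a=\pi^{-1}\xi\sqrt{1-x^2}\,Ua$ is $\log(2m)$ times an atom of type $(\kappa,m)$. Apply (5.3) to that atom. The second derivative of $(g_1\circ F)/\rho$ has $L^1$ norm $O(1/\tau)$, so (2.3) handles this part too.

It remains to treat $\psi=(g\circ F)/\rho$, for which $\psi\circ q=q'g$. First,
$$\nu(\psi')=\omega(g')+\omega(gq''/q')\prec m^{3/2}/\tau .$$
Here we applied Corollary 8 to $(\tau/m)g'$, and used that $gq''/q'$ has total variation $O(m/\tau)$.

For $|y|\ge1$, the function $x\mapsto\psi[x,y]$ has total variation $O(m/\tau)$. At most $2D$ particles lie outside $[-1,1]$. Moving them to $\pm1$ therefore changes $\iint\psi[x,y]\,d\nu\,d\nu$ by $O(D^2m/\tau)$.

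After this move, change variables and use
$$\psi[q(t),q(v)]=\mathcal K_g(t,v)+g(t)\,\partial_tG(t,v)+g(v)\,\partial_vG(t,v).$$
The first term contributes $Q(g)\prec m^{3/2}/\tau$. By (4.1), each of the other two contributes at most
$$D^2\iint\big|\partial_t\big(g(t)\,\partial_t\partial_vG\big)\big|\,dt\,dv\lesssim D^2\int\Big(\frac{|g'|}\tau+\frac{|g|}{\tau^2}\Big)dt\lesssim\frac{D^2m}\tau.$$
This proves (5.5).

**Removing the loss.** Take $p$ even, and put $N'=\lceil\ell^{-1000p}\rceil$.

If $N\le N'$, a sufficiently small power of $N$ is $O(\ell^{-\varepsilon})$. The proposition then follows from (5.4) and (5.5).

If $N>N'$, note that $\|a\|_{C^4}+\|\psi_a\|_{C^4}\lesssim\ell^{-5}$. By Lemma 4, the $p$-th moments at sizes $N$ and $N'$ differ by $O(1)$. The atom is low at size $N'$, because $m/\tau\le\ell^{-3/2}$. Apply the previous case at size $N'$. ∎

## 6. Proof of Theorem 1

### 6.1 Decomposition into atoms

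Let $s\in(0,2)\setminus\{1\}$ and $\|f\|_{C^s}\le1$. Choose $f_0$, equal to $\zeta$ times a cubic polynomial with bounded coefficients, with the same values as $f$ at $\pm1$. If $s>1$, match the first derivatives there too. Then $|f-f_0|\lesssim\operatorname{dist}(x,\{\pm1\})^s$.

Put $f_{\rm out}=(f-f_0)1_{|x|>1}$. By (2.2),
$$\nu(f_{\rm out})\prec N^{-2s/3}.\tag{6.1}$$
Lemma 4 with $N'=1$ gives $\|\nu(f_0)\|_p+\|R(\psi_{f_0})\|_p\lesssim1$.

Cut $f-f_0$ on $(-1,1)$ with a smooth dyadic partition of unity in the distance to the endpoints. For each dyadic $\kappa\le1$ this produces two pieces $h$. Each has supremum norm $O(\kappa^s)$ and $C^s$ norm $O(1)$.

Let $\phi_y$ be an even, smooth, compactly supported mollifier at scale $y$, and let $c$ be small. Write
$$h=h*\phi_{c\kappa}+\sum_{m=2,4,\dots}h*(\phi_{c\kappa/m}-\phi_{2c\kappa/m}).$$
The kernels in the sum annihilate affine functions. So the term of index $m$ is $\ell^s$ times an atom of type $(\kappa,m)$, and the first term is of this form with $m=1$. Thus
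$$f=f_0+f_{\rm out}+\sum_a\ell^sa.\tag{6.2}$$
The series converges uniformly, and has two atoms for each dyadic pair $(\kappa,m)$.

Apply this decomposition with an exponent $b\in(0,1)$ in place of $s$, and sum the first bound of Proposition 9. For every $h\in C^b$ we get
$$\|\nu(h)\|_p\lesssim\|h\|_{C^b}\times\begin{cases}1,&b>1-\gamma,\\ N^{1-\gamma-b+\varepsilon},&b\le1-\gamma.\end{cases}\tag{6.3}$$

### 6.2 Discarding the high atoms

By decreasing $s$ if necessary, we may assume $s<2$ and $s\ne1$. We may also assume $p\ge2$ and $\|f\|_{C^s}\le1$. Below, $\delta$ and $\varepsilon'$ are sufficiently small positive numbers. Put
$$f_N=f_0+\sum_{a\text{ low}}\ell^sa,\qquad\psi=\psi_{f_N},\qquad Z=Z(\psi).$$
The $C^5$ norm of $f_N$ is bounded by a power of $N$.

Let $0<\theta'<\min(\theta,2s/3)$. High atoms satisfy $m>N^{1-\delta}\kappa^{3/2}$. Hence
$$\sum_{a\text{ high}}\ell^{s-\varepsilon'}m^{1-\gamma}\le N^{-(1-\delta)\theta'}\sum_a\kappa^{s-\varepsilon'-3\theta'/2}\,m^{\theta'-\theta+\varepsilon'}\lesssim N^{-(1-\delta)\theta'}.$$

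If $s>2-\gamma$, then $\min(\theta,2s/3)>1$. If $s\le2-\gamma$, then $\theta\le2s/3$, because $\gamma\le\frac12$. In both cases we can choose $\theta'$ and $\delta$ so that the last bound is $O(r_N)$. Proposition 9, (5.2) and (6.1) now give
$$\|X_N(f)-X_N(f_N)\|_p+\sigma(f-f_N)\lesssim r_N.\tag{6.4}$$

Next, Proposition 9 gives
$$\|R(\psi)\|_p\lesssim1+\sum_{a\text{ low}}\ell^{s-3/2-\varepsilon'}.$$
If $s>2-\gamma$, then $s>3/2$ and this is $O(1)$. Otherwise it is $O(N^{1-\theta+2\varepsilon'})$, since $\ell\ge1/N$ and $(3/2-s)_+\le1-\theta$. By (2.6),
$$\|X_N(f_N)-Z\|_p\lesssim r_N.\tag{6.5}$$

### 6.3 The case $s>1$

By (2.4), the hypothesis of Lemma 3 holds for $X=X_N(f)$, with
$$T=\frac{\mu(\psi f')}\beta+\frac{\nu(\psi f')}{\beta N}.$$
By (2.5), the first term differs from $\sigma^2(f)$ by at most $\sigma(f)\sigma(f-f_N)$. This is $O(r_N)$ by (6.4).

By (5.2), $\|\psi\|_{C^{s-1}}\lesssim1+\sum_a\ell^{1/2}\lesssim1$. So (6.3), with $b=s-1$, shows that the second term is $O(r_N)$ in $L^p$.

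Finally, $\|X-Z\|_p\lesssim r_N$ by (6.4) and (6.5). Lemma 3 gives both assertions of the theorem.

### 6.4 The case $s<1$

Apply Lemma 3 to $X=X_N(f_N)$, with
$$T=\sigma^2(f_N)+\frac{\nu(\psi f_N')}{\beta N}.$$
Let $b=1-\gamma+\varepsilon'$. Since $s>\frac12$ and low atoms have $\ell\ge1/N$,
$$\|\psi\|_\infty\lesssim1,\quad\|\psi\|_{C^b}\lesssim N^b,\quad\|f_N'\|_\infty\lesssim N^{1-s+\varepsilon'},\quad\|f_N'\|_{C^b}\lesssim N^{1+b-s+\varepsilon'}.$$
So (6.3) gives $\|T-\sigma^2(f_N)\|_p\lesssim N^{b-s+\varepsilon'}\lesssim r_N$.

By (6.4), $\sigma(f_N)\ge\sigma(f)/2$ for large $N$. Lemma 3 and (6.5) then give $\mathrm W_p(X_N(f_N),\mathcal N(0,\sigma^2(f_N)))\lesssim r_N$. One more use of (6.4) completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

### Part (b)

Take $f=\zeta(x)\big(x+(x-1)_+^s\big)$. By Theorem 1, $\mathbb EX_N(x\zeta)=O(1/N)$.

The other summand is nonnegative and vanishes on $[-1,1]$. Its contribution to $\mathbb EX_N(f)$ is therefore at least
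$$N^{-2s/3}\,\mathbb P\big(\lambda_N\ge1+N^{-2/3},\ \zeta(\lambda_N)=1\big).$$
By [RRV], $2N^{2/3}(\lambda_N-1)$ converges to the Tracy–Widom $\beta$ law, whose support is unbounded above. So this probability is bounded below for large $N$. ∎

### Part (a)

Let $\beta>4$ and $L=\sqrt N$. We construct a bounded function, oscillating at the particle spacing, whose linear statistic has mean of order $N^{1-2/\beta}$.

Fix nonnegative $\phi\in C_c^\infty(-1,1)$ and $w_0\in C_c^\infty(\frac13,\frac23)$, each with integral $1$. For $x\in[\frac13,\frac23]$ and $j/N\in[\frac13,\frac23]$, put
$$\phi_x(t)=L\phi(L(t-x)),\qquad h_x(t)=\int_t^1\phi_x,$$
$$O_j=e\big(Nt_j+\omega(h_{j/N})\big),\qquad\mathcal O=\frac1N\sum_jw_0(j/N)\,O_j .$$
We estimate the mean of $\mathcal O$ on the circle, transfer it to the line, and then relate it to a linear statistic.

**Step 1: a differential equation.** Let $X$ be real and bounded, and let $|Y|=1$. Suppose that, uniformly for $0\le y\le2\pi$,
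$$\mathbb E[XYe^{iyX}]=i(yv_1-2\pi v_2)\,\mathbb E[Ye^{iyX}]+O(N^\varepsilon/L),\qquad v_1,v_2=\frac{\log L}{\pi^2\beta}+O(1),\tag{7.1}$$
with $v_1,v_2$ real. Then $\varphi(y)=\mathbb E[Ye^{iyX}]$ satisfies $\varphi'=(2\pi v_2-yv_1)\varphi+O(N^\varepsilon/L)$. The integrating factor $\exp(y^2v_1/2-2\pi yv_2)$ is bounded on $[0,2\pi]$. Hence
$$\mathbb EY=e^{2\pi^2v_1-4\pi^2v_2}\,\mathbb E[Ye(X)]+O(N^\varepsilon/L),\qquad e^{2\pi^2v_1-4\pi^2v_2}\asymp N^{-1/\beta}.\tag{7.2}$$

**Step 2: the circle.** We show that $|\mathbb E^\circ\mathcal O|\asymp N^{-1/\beta}$.

Let $x=j/N$. The function $\tilde h(t)=h_x(t)+t$ is smooth and periodic. Take
$$X=\omega(\tilde h)=\omega(h_x)+\Omega,\qquad Y=Y_j=e(Nt_j-\Omega).$$
Then $Ye(X)=O_j$.

Let $\chi=\pi^{-2}\phi_x*\log|2\sin\pi\cdot|$. It has mean zero, and
$$\chi(t)=-\pi^{-2}\log L+O(1)\ \text{ for }|t-x|\le1/L,\qquad|\chi^{(l)}(t)|\lesssim(|t-x|+1/L)^{-l}\ \ (l\ge1).$$
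By (3.3), the operator $g\mapsto\int\mathcal K_g(\cdot,v)\,dv$ has Fourier multiplier $\pi i\operatorname{sgn}k$. It therefore maps $\chi$ to $-\tilde h$ plus a constant.

Integrate by parts on the ordered simplex along $\sum_i(\chi(t_i)-\chi(0))\partial_i$. There are no boundary terms, and we get
$$\frac1{\beta N}\mathbb E^\circ\sum_i(\chi(t_i)-\chi(0))\partial_i\Phi=\mathbb E^\circ\Big[\Big(X-\frac{Q(\chi)/2+c_\beta\omega(\chi')}N\Big)\Phi\Big].$$

Take $\Phi=Ye^{iyX}$. The error terms are bounded as follows.

- The proof of (2.3) gives $Q(\chi)\prec L$ and $\omega(\chi')\prec L$, since $\|\chi''\|_{L^1}\lesssim L$.
- The total variation bound gives $\omega((\chi-\chi(0))\tilde h')\prec L$ and $\omega(\chi)\prec1$.
- Since $t_j-x\prec1/N$, we have $\chi(t_j)-\chi(x)\prec L/N=1/L$.

Thus (7.1) holds with $v_1=-\beta^{-1}\int\chi\phi_x$ and $v_2=-\chi(x)/\beta$. These numbers do not depend on $j$. By (7.2), for some $c_N\asymp1$,
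$$\frac1N\sum_jw_0(j/N)\,\mathbb E^\circ Y_j=c_NN^{-1/\beta}\,\mathbb E^\circ\mathcal O+O(N^{\varepsilon-1/2}).\tag{7.3}$$

Replacing $w_0(j/N)$ by $w_0(t_j)$ inside the expectation changes the left side by $O(N^{\varepsilon-1})$. The weight $e(Nt_j-\Omega)$ attached to a particle is unchanged by rotations. So, by rotation invariance, the left side becomes
$$\pm N^{-1}\mathbb E^\circ[p_N\overline{e_N}],\qquad e_N=e\Big(\sum t_i\Big)=P_{(1^N)}.$$

Since $|e_N|=1$, this expectation is the coefficient of $P_{(1^N)}$ in the Jack expansion of $p_N$. By (J1) and the expansion of the elementary symmetric function $e_N$ in power sums,
$$\mathbb E^\circ[p_N\overline{e_N}]=\frac{\langle p_N,e_N\rangle}{\langle e_N,e_N\rangle}=\frac{(-1)^{N-1}\alpha\,N!}{\alpha(\alpha+1)\cdots(\alpha+N-1)}.$$
Its modulus is $\asymp N^{1-2/\beta}$. As $2/\beta<1/2$, equation (7.3) gives $|\mathbb E^\circ\mathcal O|\asymp N^{-1/\beta}$.

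**Step 3: transfer.** Let $\mathcal C$ be the convex set of ordered configurations with $\max_j|Nt_j-j|\le N^\varepsilon$. By (3.1), $\mathbb P^\circ(\mathcal C)\ge1-e^{-N^c}$. Put
$$\mathcal A(z)=N\sum_{|i-j|\le2L}(z_i-z_j)^2 .$$
On $\mathcal C$, the Hessian of minus the logarithm of the circular density satisfies
$$\beta\pi^2\sum_{i<j}\frac{(z_i-z_j)^2}{\sin^2\pi(t_i-t_j)}\ge c\,\mathcal A(z).$$
Let $\mathcal C_1,\mathcal C_2\subset\mathcal C$ satisfy $\mathcal A(t-t')\ge d^2$ for all $t\in\mathcal C_1$ and $t'\in\mathcal C_2$. The Prékopa–Leindler inequality, applied to the density restricted to $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C$, gives
$$\mathbb P^\circ(\mathcal C_1)\,\mathbb P^\circ(\mathcal C_2)\le e^{-cd^2}.\tag{7.4}$$

Let $t,t'\in\mathcal C$ and $z=t'-t$. Along the segment from $t$ to $t'$, the derivative of $Nt_j+\omega(h_{j/N})$ is
$$\sum_i\phi_{j/N}(t_i)(z_j-z_i)-\omega(\phi_{j/N})\,z_j .$$
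Only indices with $|i-j|\le2L$ contribute to the sum, and the last term is $O(N^{2\varepsilon}/L)$. By Cauchy–Schwarz,
$$|\mathcal O(t)-\mathcal O(t')|\lesssim N^{-1/4}\mathcal A(z)^{1/2}+N^{2\varepsilon-1/2}.$$

Apply (7.4) to level sets of the real and imaginary parts of $\mathcal O$. Let $o_N$ be the complex number formed from their medians. We find that $\mathcal O-o_N\prec N^{-1/4}$ under $\mathbb P^\circ$.

On the rigidity event, moving the outer particles does not change $\mathcal O$, because each $h_x$ is constant near $0$ and near $1$. By Proposition 7, the same concentration bound holds under $\mathbb P$. Since $1/\beta<1/4$,
$$|\mathbb E\,\mathcal O|\asymp N^{-1/\beta}.\tag{7.5}$$

**Step 4: the line.** For $x\in[\frac13,\frac23]$, put
$$f_x=h_x\circ F,\qquad\psi=\psi_{f_x},\qquad\chi=(\rho\psi)\circ q .$$
The function $f_x\in C^5$ is a unit downward step at the bulk point $q(x)$, smoothed at scale $1/L$. The integral formula for $Uf_x$ gives
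$$\|\psi\|_\infty\lesssim\log L,\qquad|\psi^{(l)}(y)|\lesssim(|y-q(x)|+1/L)^{-l}\quad(l=1,2).$$
For $y$ within $O(1/L)$ of $q(x)$, it also gives
$$Uf_x(y)=-\frac{\log L}{\pi\sqrt{1-y^2}}+O(1).$$
So again $\chi(t)=-\pi^{-2}\log L+O(1)$ for $|t-x|\le1/L$.

Let $x=j/N$. Take $X=X_N(f_x)$, $Y=e(Nt_j)$, and $\Phi=Ye^{iyX}$ in (2.4). We have $R(\psi)\prec L$, $\nu(\psi f_x')\prec L$ and $\chi(t_j)-\chi(x)\prec1/L$. By (2.5) and (2.6), relation (7.1) holds with
$$v_1=\sigma^2(f_x)=-\beta^{-1}\int\chi\phi_x,\qquad v_2=-\chi(x)/\beta .$$
Therefore
$$\mathbb E\,e(Nt_j)=N^{-1/\beta}c(j/N)\,\mathbb EO_j+O(N^{\varepsilon-1/2}),\tag{7.6}$$
where
$$c(x)=N^{1/\beta}e^{2\pi^2v_1-4\pi^2v_2}\,e(-\mathfrak m(f_x)),\qquad|c(x)|\asymp1 .$$

The function $\partial_xf_x=\phi_x\circ F$ is a bump of height $O(L)$ and width $O(1/L)$. Its mean term $\mathfrak m$, its seminorm $\sigma$ and its transform $U(\partial_xf_x)$ are all $O(L)$. It follows that $c$ has Lipschitz constant $O(L\log N)$.

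Let $w$ be the mollification of $w_0/c$ at scale $1/N$, and put
$$g_N(y)=w(F(y))\,e(NF(y)).$$
Then $\|g_N\|_\infty\lesssim1$ and $\|g_N\|_{C^2}\lesssim N^2$, so $\|g_N\|_{C^s}\lesssim N^s$. Also $w(t_j)-(w_0/c)(j/N)\prec1/L$. Summing (7.6) gives
$$\mathbb E\sum_jg_N(\lambda_j)=N^{1-1/\beta}\,\mathbb E\,\mathcal O+O(N^{1/2+\varepsilon}).$$

One integration by parts gives $N\mu(g_N)=O(L\log N)$, and $\mathfrak m(g_N)=O(1)$. By (7.5),
$$|\mathbb EX_N(g_N)|\asymp N^{1-2/\beta}.$$

Consider the linear functional $f\mapsto\mathbb EX_N(f)$ on the Banach space of real $C^s$ functions supported in $q([\frac13,\frac23])$. Testing it on the real and imaginary parts of $g_N$ shows that its norm is at least $cN^{1-2/\beta-s}=cN^{-\theta}$. The uniform boundedness principle now gives part (a). ∎

**Remark.** Let $\beta>4$. In (2.4), take a fixed $\psi$ with $\rho\psi=1$ on $q([\frac13,\frac23])$, and take $\Phi=\nu(g_N)-\mathbb E\nu(g_N)$. The right side equals
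$$\frac{2\pi i}\beta\,\mathbb E\sum_jg_N(\lambda_j)+O(L\log N),$$
while $Z(\psi)\prec1$. By Cauchy–Schwarz, $\operatorname{Var}\nu(g_N)\gtrsim N^{2-4/\beta-\varepsilon}$. On the other hand, $\|g_N\|_{H^{1/2+\varepsilon}}^2\lesssim N^{1+2\varepsilon}$. Hence the bound $\operatorname{Var}\nu(f)\le C\|f\|^2_{H^{1/2+\varepsilon}}$, stated in [Z] for all $\beta>0$, cannot hold for $\beta>4$ and small $\varepsilon$.
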